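\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\bp{\begin{proof}}
\newcommand\ep{\end{proof}}

\newcommand\Dhat{{\hat\Delta}}
\newcommand\F{{\mathcal F}}
\newcommand\HH{{\mathcal H}}
\newcommand\NN{{\mathcal N}}
\newcommand\TT{{\mathcal T}}
\newcommand\XX{{\mathcal X}}
\newcommand\g{{\mathfrak g}}
\newcommand\C{{\mathbb C}}
\newcommand\T{{\mathbb T}}
\newcommand\Z{{\mathbb Z}}
\newcommand\VV{{\mathbb V}}
\newcommand\WW{{\mathbb W}}
\newcommand\EE{{\mathsf E}}
\newcommand\ba{{\mathbf a}}
\newcommand\bb{{\mathbf b}}
\newcommand\bc{{\mathbf c}}
\newcommand\bi{{\mathbf i}}
\newcommand\bj{{\mathbf j}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\HS{\operatorname{HS}}
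\newcommand\eps{\varepsilon}

\begin{document}

\title[Norm analyticity of $q$-deformations]
{The $q$-deformation of a compact Lie group is analytic in the operator norm}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a simply connected semisimple compact Lie group. We realize the multiplicative unitaries of the quantum groups $G_q$, $0<q<1$, on one Hilbert space and prove that they form a real-analytic function of $q$ in the operator norm, which extends analytically to $q=0$. It follows that the coproduct of $U_q\g$ is obtained from the tensor product of crystals by a unitary twist that is norm analytic on $[0,1)$. In particular, the Clebsch--Gordan matrices of $G_q$ differ from permutation matrices by $O(q)$ uniformly in all highest weights, and monoidally inequivalent compact quantum groups can have arbitrarily close multiplicative unitaries. At $q=1$ even norm continuity is impossible.
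\end{abstract}

\maketitle

\section*{Introduction}

In \cite{NT1} Neshveyev and Tuset showed that the K-homology class of the Dirac operator on the $q$-deformation $G_q$ of a compact Lie group does not depend on $q$. Their proof rests on continuity of the deformation itself: the algebras $C(G_q)$ form a continuous field, and unitary Drinfeld twists can be chosen continuous in the strong operator topology. They also suggested that the dependence on $q$ could be made real-analytic. Statements of this kind deal with one representation at a time, and give no control as the highest weights go to infinity. The same is true of Kashiwara's description of the limit $q\to0$~\cite{Ka}. Uniform control may well seem too much to ask for, since the quantum dimensions for two values of $q$ differ by exponentially large factors. Our aim is to show that nevertheless, away from $q=1$, the entire quantum group varies analytically in the operator norm, and that it continues to do so at the crystal point $q=0$.

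To be precise, a reduced word for the longest element of the Weyl group identifies all the spaces $L^2(G_q)$, $0<q<1$. Our main result, Theorem~\ref{tmain}, says that the multiplicative unitary of $G_q$ then extends to a holomorphic function from a neighbourhood of $[0,1)$ to the Banach space of bounded operators. This holds in all Lie types. From it we obtain isomorphisms $\varphi^q$ of the group von Neumann algebras $W^*(G_q)$ onto a fixed algebra, and unitaries $\F^q$, norm analytic on $[0,1)$, such that
$$
(\varphi^q\otimes\varphi^q)\Dhat_q=\F^q\Dhat_0\varphi^q(\cdot){\F^q}^*,\qquad \F^0=1,
$$
where $\Dhat_0$ is defined by the tensor product of crystals (Theorem~\ref{ttwist}). Thus Kashiwara's tensor product rule approximates the Clebsch--Gordan matrix of $V_\lambda\otimes V_\mu$ up to an error of norm at most~$Cq$, with $C$ independent of $\lambda$ and $\mu$.

The theorem also shows that compact quantum groups are not rigid under small perturbations in norm (Corollary~\ref{cflex}). This should be compared with the rigidity of finite quantum groups and fusion categories~\cite{Bl,ENO}, and of Fourier algebras of locally compact groups~\cite{KR}. The interval $[0,1)$ is optimal, as $G$ stays at a definite distance from all the $G_q$ (Proposition~\ref{pone}). We stress that the twists $\F^q$ compare $G_q$ with the crystal, and hence with $G_p$ for $p<1$. We do not address analyticity, in individual representations, of the twists of~\cite{NT1}, which compare $G_q$ with $G$ and are normalized by the KZ-associator.

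The closest earlier results concern the function algebras. Giselsson~\cite{Gi} proved that the C$^*$-algebras $C(G_q)$, $0<q<1$, are isomorphic. Matassa and Yuncken~\cite{MY}, and Giri and Pal~\cite{GP} in type $A$, showed that individual, suitably normalized, matrix coefficients have norm limits as $q\to0$. A twist connecting a quantum group to its crystal was considered, representation by representation, by Engeldinger~\cite{En}. The new point here is uniformity over all representations.

\smallskip

In Section~\ref{ssetup} we introduce the coordinates on $L^2(G_q)$ and state the main theorem. Section~\ref{srankone} treats $SU(2)$, where everything follows from one estimate for little $q$-Jacobi polynomials.

The heart of the paper is Section~\ref{sbraid}, where we prove norm analyticity of the intertwiners between the Soibelman representations defined by different reduced words. These operators are known as solutions of the tetrahedron equation and its relatives, and as transition matrices between PBW bases~\cite{KV,KOY}. We use no formulas for them. Instead we show that the logarithmic derivative of an intertwiner satisfies two linear relations modulo bounded operators, and that left and right averaging over the quantum $SU(2)$-subgroups forces every solution of moderate growth to be bounded.

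In Section~\ref{sproof} we finish the proof of the main theorem, and in Section~\ref{stwist} we construct the twists.

\bigskip

\section{Multiplicative unitaries in Soibelman coordinates}\label{ssetup}

Throughout, $G$ is a simply connected semisimple compact Lie group with maximal torus $T$ and simple roots $\alpha_i$. The invariant form is normalized so that the numbers $d_i=(\alpha_i,\alpha_i)/2$ are positive integers, and $q_i=q^{d_i}$. We write $\rho$ for the half-sum of the positive roots, $w_0$ for the longest element of the Weyl group, and $|\beta|$ for the height of a sum $\beta$ of positive roots.

For $0<q<1$ we use the conventions of~\cite{NT2}, so that $\Dhat_q(E_i)=E_i\otimes1+K_i\otimes E_i$ and $E_i^*=F_iK_i$. Let $V^q_\lambda$ be the simple unitary $U_q\g$-module with highest weight $\lambda$, and let $C^\lambda_{\zeta,\xi}=(\cdot\,\xi,\zeta)$ be its matrix coefficients. When $\xi$ and $\zeta$ are unit vectors of the highest and the lowest weight, respectively, we denote this element by $c_\lambda$. The von Neumann algebra $W^*(G_q)$ is the $\ell^\infty$-product of the algebras $B(V^q_\lambda)$. It contains $T$. The Haar state $h_q$ of $(C(G_q),\Delta_q)$ is faithful. For two representations or functionals of $C(G_q)$ we put $\pi*\pi'=(\pi\otimes\pi')\Delta_q$.

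Let $\ell^2=\ell^2(\Z_+)$. The standard generators of $C(SU_q(2))$ act on $\ell^2$ by
$$
\varrho(\alpha)e_n=(1-q^{2n})^{1/2}e_{n-1},\qquad \varrho(\gamma)e_n=-q^ne_n.
$$
Let $\sigma_i\colon C(G_q)\to C(SU_{q_i}(2))$ be the restriction map defined by $\alpha_i$, and put $\pi_i=\varrho\sigma_i$. Every $t\in T$ defines a character $\pi_t$ of $C(G_q)$. For a reduced word $\bi=(i_1,\dots,i_n)$ for an element $w$ of the Weyl group, consider the representation $\pi_\bi=\pi_{i_1}*\dots*\pi_{i_n}$ on $H_\bi=(\ell^2)^{\otimes n}$. We grade $H_\bi$ by giving $e_k=e_{k_1}\otimes\dots\otimes e_{k_n}$ the \emph{degree}
$$
\beta(k)=\sum_j k_j\beta_j,\qquad \beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}.
$$
The projection $p_\beta$ onto the vectors of degree $\beta$ has finite rank, and the degree zero subspace is spanned by $\Omega=e_0^{\otimes n}$. For $t\in T$ put $v_t=\sum_\beta\beta(t)p_\beta$. Then
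\begin{equation}\label{etorus}
v_t(\pi_t*\pi_\bi)(\cdot)v_t^*=\pi_\bi*\pi_{w^{-1}(t)}.
\end{equation}
For $n=1$ this is checked on $\alpha$ and $\gamma$, and the general case follows by iteration. In particular, if $\zeta$ and $\xi$ have weights $\mu$ and $\nu$, then $\pi_\bi(C^\lambda_{\zeta,\xi})$ changes the degree by $w\nu-\mu$.

We will use the following known facts.
\begin{itemize}
\item[(S1)] The equivalence class of $\pi_\bi$ depends only on $w$, and $\pi_\bi$ is irreducible already on $C(G_q/T)$. If $w\alpha_j>0$, it is irreducible on the smaller algebra $C(G_q/K^j_q)$ of elements invariant under right translations by $T$ and by the copy of $SU_{q_j}(2)$ defined by $\alpha_j$. See \cite{So}, \cite[Theorem~5.9]{DS} and \cite[Theorem~2.2]{NT2}.
\item[(S2)] If $w=w_0$, then $\pi_\bi(c_\lambda^*c_\lambda)=\sum_\beta q^{2(-w_0\lambda,\beta)}p_\beta$. See \cite{So,KS,RY}.
\item[(S3)] If $w=w_0$, then, by \cite{RY},
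$$
h_q(a)=\int_T\Tr\big(D_q(\pi_\bi*\pi_t)(a)\big)\,dt,\qquad
D_q=\prod_{\alpha>0}(1-q^{2(\rho,\alpha)})\sum_\beta q^{2(\rho,\beta)}p_\beta .
$$
\end{itemize}

Fix a reduced word $\bi$ for $w_0$. By (S1) and (S2) the algebra $\pi_\bi(C(G_q/T))$ contains the compact operators. Together with (S3) this shows that
$$
\Lambda_q(a)(t)=(\pi_\bi*\pi_t)(a)D_q^{1/2}
$$
identifies $L^2(G_q)$ with the space $\HH=L^2(T;\HS(H_\bi))$ of functions with values in the Hilbert--Schmidt operators. This space does not depend on $q$. The right and left regular representations of $G_q$, or its multiplicative unitaries, are the operators on $\HH\otimes\HH$ defined by
\begin{align*}
\VV_q(\Lambda_q(a)\otimes\Lambda_q(b))&=(\Lambda_q\otimes\Lambda_q)(\Delta_q(a)(1\otimes b)),\\
\WW_q^*(\Lambda_q(a)\otimes\Lambda_q(b))&=(\Lambda_q\otimes\Lambda_q)(\Delta_q(b)(a\otimes1)).
\end{align*}
We denote by $\partial_q$ the representation of $W^*(G_q)$ on $\HH$ corresponding to $\VV_q$. Its image is the algebra of self-intertwiners of the left regular representation. For $t\in T$ the operator $\partial_q(t)$ is translation by $t$.

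Let us say that a function from $(0,1)$ to a complex Banach space is \emph{analytic on $[0,1)$} if it extends holomorphically to a neighbourhood of $[0,1)$ in $\C$. For operators this always refers to the operator norm. The property is preserved by products, tensor products, adjoints and the substitutions $q\mapsto q_i$.

\begin{theorem}\label{tmain}
The functions $q\mapsto\VV_q$ and $q\mapsto\WW_q$, with values in $B(\HH\otimes\HH)$, are analytic on $[0,1)$.
\end{theorem}

We first record what is known for a single module. Let $\tilde e^q_i\in W^*(G_q)$ be the partial isometry in the polar decomposition of $E_i$. Let $B_\lambda$ be the crystal with highest weight $\lambda$. We view its Kashiwara operators $\tilde e_i$ as partial isometries on $\ell^2(B_\lambda)$.

\begin{lemma}\label{lbases}
Fix $\lambda$ and $q_0\in[0,1)$. For $q>0$ near $q_0$ there are orthonormal weight bases of $V^q_\lambda$ in which the matrices of $\tilde e_i^q$ are real and extend holomorphically to a neighbourhood of $q_0$. For $q_0=0$ the bases can be indexed by $B_\lambda$ in such a way that $\tilde e_i^q\to\tilde e_i$ as $q\to0$, and such that for all $\lambda,\mu$ the operator $\Dhat_q(\tilde e_i^q)$ on $V^q_\lambda\otimes V^q_\mu$ tends to the Kashiwara operator of $B_\lambda\otimes B_\mu$.
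\end{lemma}

\bp
For $q_0>0$ orthonormalize a basis obtained by applying monomials in the $F_j$ to the highest weight vector, as in \cite[Lemma~1.1]{NT1}. The matrix of $E_i$ is then real, analytic and of constant rank, so its polar part is real and analytic.

For $q_0=0$ this is a restatement of results in~\cite{Ka}. Kashiwara's generators are $e_i=q_i^{1/2}K_i^{-1}E_i$ and $f_i=q_i^{-1/2}F_iK_i$, and his polarization is our scalar product. The crystal lattice is a free module over the ring of rational functions regular at $0$, and the Gram matrix of any lift of $B_\lambda$ is the identity modulo $q$. We orthonormalize one such lift. For every $i$ there is another lift consisting of strings $f_i^{(k)}v$ with $e_iv=0$. After orthonormalization of this lift $\tilde e_i^q$ becomes the shift along the strings, and the transition matrix between the two orthonormal bases is real, holomorphic near $0$, and equal to $1$ at $0$. The same argument applies to tensor products, since a tensor product of crystal bases is a crystal basis.
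\ep

\bigskip

\section{Rank one}\label{srankone}

In this section $G=SU(2)$ and $d_1=1$. For $l\in\frac12\Z_+$ let $t^l=(t^l_{nm})_{-l\le n,m\le l}$ be the matrix of the spin $l$ representation of $SU_q(2)$ in a \emph{standard basis}, that is, an orthonormal weight basis in which $\tilde e^q_1$ is the shift. The index $-l$ corresponds to the highest weight, so $\pi_z(t^l_{nm})=\delta_{nm}z^{-2m}$ for $z\in\T$. By the orthogonality relations, the vectors
$$
\eta^l_{nm}=q^{n-l}\Big(\frac{1-q^{4l+2}}{1-q^2}\Big)^{1/2}\Lambda_q(t^l_{nm})
$$
form an orthonormal basis of $\HH$. It defines a unitary $P_q\colon\bigoplus_l\C^{2l+1}\otimes\C^{2l+1}\to\HH$. Consider also the unitary $S_q=\bigoplus_l(\varrho\otimes\iota)(t^l)$ on $\ell^2\otimes\bigoplus_l\C^{2l+1}$.

\begin{proposition}\label{prankone}
The functions $q\mapsto S_q$ and $q\mapsto P_q$ extend to norm holomorphic functions on the open unit disc.
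\end{proposition}

\bp
The operator $\varrho(t^l_{nm})$ maps $e_x$ to a multiple of $e_y$, where $y=x+n+m$, and to zero if $y<0$. Put
$$
a=|n-m|,\ \ b=|n+m|,\ \ k=l-\max\{|n|,|m|\},\ \ s=\min\{x,y\},\ \ p=q^2.
$$
By the expression of $t^l_{nm}$ in terms of little $q$-Jacobi polynomials~\cite{Ko}, this multiple is $(-1)^af$ if $n\ge m$, and $q^af$ if $n<m$, where
$$
f=\left(\begin{bmatrix}k+a\\ a\end{bmatrix}_p\begin{bmatrix}k+a+b\\ a\end{bmatrix}_p(p^{s+1};p)_b\right)^{1/2}q^{a(s-k)}\,\phi,
$$
$$
\phi={}_2\varphi_1(p^{-k},p^{k+a+b+1};p^{a+1};p,p^{s+1}).
$$
Here the binomial coefficients are the Gaussian ones. Heine's transformation \cite[(1.4.1)]{GR} gives
\begin{multline*}
\phi=\frac{(p^{k+a+b+1};p)_\infty}{(p^{a+1};p)_\infty(p^{s+1};p)_\infty}
\sum_{j=0}^{k+b}(-1)^jp^{(a+1)j+j(j-1)/2}\\
\times\frac{(p^{k+b-j+1};p)_j(p^{s+1};p)_j}{(p;p)_j}\,(p^{s-k+j+1};p)_\infty .
\end{multline*}
The last factor vanishes for $j<k-s$. On a disc $|q|\le r<1$ the products $(p^u;p)_v$, with $u\ge1$ and $v\le\infty$, are uniformly bounded above and away from zero. Hence $f$ is holomorphic in the unit disc, and with $d=s-k$ we have
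\begin{equation}\label{ejacobi}
|f|\le C|q|^{a|d|+2\max\{-d,0\}}\quad\text{for}\quad |q|\le r,
\end{equation}
where $C$ depends only on $r$. Considering separately the two signs of $n+m$, we find that
$$
d=x-l+\max\{n,m\}=y-l-\min\{n,m\}.
$$

Fix a column of $S_q$, that is, fix $l$, $m$ and $x$. Its entries with $n<m$ are bounded by $Cr^a$. For $n\ge m$ we have $d=x-l+m+a$, which vanishes for at most one $a$. So these entries are also bounded by $Cr^a$, apart from at most one entry bounded by $C$. The rows are treated in the same way, using that $d=y-l-n+a$ for $n\ge m$. By the Schur test, the matrix $S_q$ is uniformly bounded for $|q|\le r$. Since its entries are holomorphic, it is norm holomorphic.

The coefficient of $\eta^l_{nm}$ at the basis vector $z\mapsto z^{-2m}|e_y\rangle\langle e_x|$ of $\HH$ is $\pm(1-q^{4l+2})^{1/2}q^df$. By~\eqref{ejacobi} it is holomorphic and bounded by $Cr^{|s-k|}$, for a new $C$. The operator $P_q$ is the direct sum over $(n,m)$ of these matrices, indexed by $s,k\in\Z_+$. So the Schur test applies again.
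\ep

\begin{corollary}\label{crankone}
For $G=SU(2)$ the operators $(\iota\otimes\varrho)(\VV_q)$, $(\varrho\otimes\iota)(\WW_q)$ and $\partial_q(\tilde e^q_1)$ are analytic on $[0,1)$.
\end{corollary}

\bp
We have
$$
\VV_q(\eta^l_{nm}\otimes\xi)=\sum_k\eta^l_{nk}\otimes t^l_{km}\xi,\qquad
\WW_q^*(\xi\otimes\eta^l_{nm})=\sum_kq^{n-k}t^l_{nk}\xi\otimes\eta^l_{km}.
$$
Since $f$ is symmetric in $n$ and $m$, we also have $\varrho(q^{n-k}t^l_{nk})=(-1)^{n-k}\varrho(t^l_{kn})$. Thus, after conjugation by $P_q$, the first operator and the adjoint of the second become direct sums of blocks of $S_q$, up to a constant change of basis, while the third becomes constant.
\ep

\bigskip

\section{Changing the reduced word}\label{sbraid}

Let $\bi$ and $\bj$ be reduced words for $w_0$. By~\eqref{etorus} and irreducibility, a unitary intertwiner from $\pi_\bi$ to $\pi_\bj$ shifts all degrees by the same weight. In both spaces the degrees that occur are exactly the sums of positive roots, so this weight is zero. Hence the intertwiner preserves degrees, and we normalize it by requiring that it fix $\Omega$.

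\begin{theorem}\label{tbraid}
The normalized intertwiner from $\pi_\bi$ to $\pi_\bj$ is analytic on $[0,1)$.
\end{theorem}

Any two reduced words are connected by braid moves, and the intertwiner for a braid move comes from a subgroup of rank two. For commuting reflections it is a flip. So for the rest of this section we assume that $G$ is simple of rank two. We denote the two reduced words for $w_0$ by $\ba=(1,2,\dots)$ and $\bb=(2,1,\dots)$, their length by $m$, and the normalized intertwiner by $U_q\colon H_\ba\to H_\bb$.

Fix $r<1$ and let $0<q\le r$. The letter $C$ stands for constants depending only on $G$ and $r$, and a dot for the derivative in $q$. We begin with a crude estimate.

\begin{lemma}\label{llinear}
For every $\beta$ the matrix $U_qp_\beta$ is real and analytic on $[0,1)$, and $\|\dot U_qp_\beta\|\le C|\beta|$.
\end{lemma}

\bp
By compactness of $[0,r]$ we may work near one point, and use the basis $\zeta_0,\zeta_1,\dots$ of $V^q_\rho$ given by Lemma~\ref{lbases}. Let $\zeta_0$ and $\xi$ be its vectors of the lowest and the highest weight, and put $u_s=C^\rho_{\zeta_s,\xi}$. The standard matrix units of $W^*(SU_{q_i}(2))$ are fixed polynomials in $\tilde e_i^q$ and its adjoint. Hence $\pi_i$ maps the matrix coefficients of $V^q_\rho$ in our basis to real operators that are analytic in norm. The same is then true for $\pi_\ba$ and $\pi_\bb$.

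As $\sum_su_s^*u_s=1$, we have $U_q=\sum_s\pi_\bb(u_s)^*U_q\pi_\ba(u_s)$. By (S2) the term with $s=0$ equals $q^{2(\rho,\beta)}U_q$ in degree $\beta$. Therefore for $\beta\ne0$ we get $U_qp_\beta=\Psi_\beta(U_q)$, where
$$
\Psi_\beta(X)=(1-q^{2(\rho,\beta)})^{-1}\sum_{s\ne0}p_\beta\pi_\bb(u_s)^*X\pi_\ba(u_s)p_\beta .
$$
The map $\Psi_\beta$ is a contraction, because $\sum_{s\ne0}u_s^*u_s$ acts as $1-q^{2(\rho,\beta)}$ in degree $\beta$ in both representations. It is real and analytic, and $\|\dot\Psi_\beta\|\le C$ independently of $\beta$. Since $u_s$ lowers the degree for $s\ne0$, it involves only the blocks of $X$ of height less than $|\beta|$. All the claims now follow by induction on $|\beta|$.
\ep

Our first goal is to remove the factor $|\beta|$. For this we fix $q$ and identify $H_\ba$ with $H_\bb$ by means of $U_q$. We get one graded space $H$ with two factorizations as $(\ell^2)^{\otimes m}$. If $X$ is an operator on $(\ell^2)^{\otimes m}$, we write $X_\ba$ and $X_\bb$ for the corresponding operators on $H$. Thus $X_\ba=X$ and $X_\bb=U_q^*XU_q$.

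Let $\TT$ be the space of possibly unbounded degree preserving operators on $H$, defined on the finite sums of homogeneous vectors, such that
$$
\|X\|_\TT=\sup_\beta\frac{\|Xp_\beta\|}{1+|\beta|}<\infty.
$$
Let $\omega_i$ be the state $(1-q_i^2)\sum_nq_i^{2n}(\cdot\,e_n,e_n)$ on $B(\ell^2)$. For $\bi\in\{\ba,\bb\}$ define
$$
L_\bi(X_\bi)=\big(1\otimes(\omega_{i_1}\otimes\iota)(X)\big)_\bi,\qquad
R_\bi(X_\bi)=\big((\iota\otimes\omega_{i_m})(X)\otimes1\big)_\bi .
$$
These idempotents average out the first and the last tensor factor, respectively. They are positive and unital, and send the operator $\sum_\beta|\beta|p_\beta$ to an operator dominated by $\sum_\beta(|\beta|+C)p_\beta$. So they act on $\TT$ with norm at most~$C$. Put $L=L_\ba L_\bb L_\ba\cdots$ and $R=R_\ba R_\bb R_\ba\cdots$, with $m$ factors in each product.

\begin{lemma}\label{lsmooth}
Each of the maps $L_\ba$, $L_\bb$ commutes with each of $R_\ba$, $R_\bb$. For every $X\in\TT$ the operators $LX$ and $RX$ are bounded, of norm at most $C\|X\|_\TT$.
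\end{lemma}

\bp
Consider the algebra $A=C(T\backslash G_q/T)$. It acts faithfully on $H$ by (S3). It contains all degree preserving operators of finite rank, as follows from \eqref{etorus} and the inclusion of the compact operators in $C(G_q/T)$.

Let $h_i$ be the composition of $\sigma_i$ with the Haar state of $SU_{q_i}(2)$. By (S3) and~\eqref{etorus},
\begin{equation}\label{ehaar}
h_i=\int(\omega_i\pi_i)*\pi_z\,dz=\int\pi_z*(\omega_i\pi_i)\,dz,
\end{equation}
where $z$ runs over the maximal torus of $SU_{q_i}(2)$. Hence on $A$ we have
$$
(h_i\otimes\iota)\Delta_q=(\omega_i\pi_i\otimes\iota)\Delta_q,\qquad
(\iota\otimes h_i)\Delta_q=(\iota\otimes\omega_i\pi_i)\Delta_q,
$$
and these maps preserve $A$. Since $h_i*\pi_i=\pi_i*h_i=h_i(\cdot)1$, it follows that
$$
L_\bi=(h_{i_1}\otimes\iota)\Delta_q\quad\text{and}\quad R_\bi=(\iota\otimes h_{i_m})\Delta_q\quad\text{on}\ A.
$$
By coassociativity the left maps commute with the right ones on $A$. This extends to $\TT$ by monotone convergence, since $\TT$ is spanned by positive operators and these are the sums of their blocks.

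We also see that on $A$ we have $R=\sum_ka_k(\iota\otimes\psi_k)\Delta_q$. Here $k$ runs over $\Z_+^m$, the states are $\psi_k=(\pi_\bj(\cdot)e_k,e_k)$ for one of the two words $\bj$, and $0\le a_k\le q^{2|k|}$ with $|k|=\sum_jk_j$. By (S3), on $C(G_q/T)$ the state $h_q$ dominates $(D_qe_k,e_k)\psi_k$. As $\Delta_q(p_\beta)\in C(G_q)\otimes C(G_q/T)$ and $(\iota\otimes h_q)\Delta_q(p_\beta)=\Tr(D_qp_\beta)1$, we get
$$
\|(\iota\otimes\psi_k)\Delta_q(p_\beta)\|\le\min\{1,\Tr(p_\beta)q^{2(\rho,\beta-\beta(k))}\}.
$$
Choose $\theta\in(0,1]$ such that $2\theta(\rho,\alpha)\le1$ for all positive roots $\alpha$. Since $\min\{1,x\}\le x^\theta$, the right hand side is at most $\Tr(p_\beta)q^{2\theta(\rho,\beta)-|k|}$. Summing over $k$ gives
$$
\|Rp_\beta\|\le(1-r)^{-m}\Tr(p_\beta)r^{2\theta(\rho,\beta)}.
$$
As $\Tr(p_\beta)$ grows polynomially, $\sum_\beta(1+|\beta|)\|Rp_\beta\|\le C$. This proves the estimate for $R$. The proof for $L$ is the same, with $C(T\backslash G_q)$ in place of $C(G_q/T)$.
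\ep

Next we show that $U_q$ is built from the operator $S_q$ of Section~\ref{srankone}, although in a basis that we do not know. This is an operator algebraic relative of Lusztig's decomposition of the positive part of $U_q\g$ along a simple root \cite[Section~38.1]{Lu}. Write $\ba=(1,\bc)$ and $\bb=(\bc,j)$, and put $M=H_\bc$, so that $H_\ba=\ell^2\otimes M$ and $H_\bb=M\otimes\ell^2$. Let $M_k\subset M$ be the sum of the homogeneous subspaces whose degrees lie in $k\alpha_2+\Z\alpha_1$. The roots defined by $\bc$ are the positive roots other than $\alpha_1$, so $M_k$ is finite dimensional and $M_0=\C\Omega$.

\begin{lemma}\label{lhidden}
There exist a unitary representation $Y_q$ of $SU_{q_1}(2)$ on $M$ and a unitary $\Sigma\colon\ell^2\otimes M\to M\otimes\ell^2$ such that
$$
U_q=\Sigma\,(\varrho\otimes\iota)(Y_q).
$$
The representation $Y_q$ preserves the subspaces $M_k$, and its restriction to the maximal torus is $z\mapsto v_z$. The unitary $\Sigma$ does not depend on $q$, and $\Sigma(e_n\otimes\xi)=\pm\xi\otimes e_n$ with a sign depending only on $n$.
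\end{lemma}

\bp
Let $B=C(G_q/K^j_q)$. On $B$ we have $\pi_\bb=\pi_\bc(\cdot)\otimes1$. So $\pi_\bc$ is faithful on $B$ by (S3), and irreducible by (S1). We identify $B$ with its image in $B(M)$. The map $\delta=(\sigma_1\otimes\iota)\Delta_q$ is a left action of $SU_{q_1}(2)$ on $B$.

Let $\lambda$ be the fundamental weight orthogonal to $\alpha_j$. Since $w_0\alpha_j=-\alpha_1$, the weight $w_0\lambda$ is orthogonal to $\alpha_1$. Hence $c_\lambda^*c_\lambda$ lies in $B$ and is $\delta$-invariant. By (S2) it is compact, with eigenspaces $M_k$. Therefore $B$ contains the compact operators, and the projections onto the $M_k$ are $\delta$-invariant. So $B(M_0,M_k)$ is a $\delta$-invariant subspace, and we can define $Y_q\in\prod_kC(SU_{q_1}(2))\otimes B(M_k)$ by
$$
\delta(|\xi\rangle\langle\Omega|)=Y_q^*(1\otimes|\xi\rangle\langle\Omega|),\qquad\xi\in M_k.
$$
As $\delta$ is a $*$-homomorphism fixing the projections onto $M_0$ and $M_k$, the element $Y_q$ is unitary and $\delta(x)=Y_q^*(1\otimes x)Y_q$ for compact $x$. The coaction identity gives $(\Delta_{q_1}\otimes\iota)(Y_q)=(Y_q)_{13}(Y_q)_{23}$. The restriction of $Y_q$ to the torus is read off from~\eqref{etorus}.

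Put $S=(\varrho\otimes\iota)(Y_q)$. For compact $x$ we have $\pi_\ba(x)=S^*(1\otimes x)S$ and $\pi_\bb(x)=x\otimes1$. Hence $U_qS^*(\eta\otimes\xi)=\xi\otimes u\eta$ for a unitary $u$ on $\ell^2$. Since $Y_q$ is trivial on $M_0$, we get $U_q(e_n\otimes\Omega)=\Omega\otimes ue_n$. The subspace of degree $n\alpha_1$ is one-dimensional, so $u$ is diagonal. By Lemma~\ref{llinear} its entries are real and continuous in $q$, hence they are constant signs.
\ep

For a degree preserving operator $y$ on $M$ put $\EE(y)=(\omega_1\otimes\iota)(U_q^*(y\otimes1)U_q)$. This makes sense on each $M_k$. Since $y$ commutes with the torus, \eqref{ehaar} shows that $\EE(y)$ is the average of $Y_q^*(1\otimes y)Y_q$ with respect to the Haar state. So $\EE$ is the conditional expectation onto the degree preserving self-intertwiners of $Y_q$, and
\begin{equation}\label{eE}
L_\ba\big((y\otimes1)_\bb\big)=(1\otimes\EE(y))_\ba=(\EE(y)\otimes1)_\bb .
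\end{equation}
Exchanging the roles of $\ba$ and $\bb$ we obtain similar objects $M'$ and $\EE'$. We can now prove the key estimate.

\begin{lemma}\label{lkey}
Let $X\in\TT$, and let $\kappa$ and $\kappa'$ be degree preserving operators on $M$ and $M'$ that grow at most linearly with the height. Assume that the operators $Z$ and $Z'$ defined by
\begin{equation}\label{erel}
X=(1\otimes\kappa)_\ba-(\kappa\otimes1)_\bb+Z,\qquad
-X=(1\otimes\kappa')_\bb-(\kappa'\otimes1)_\ba+Z'
\end{equation}
are bounded. Then $X$ is bounded, and $\|X\|\le C(\|Z\|+\|Z'\|+\|X\|_\TT)$.
\end{lemma}

\bp
We write $\approx$ for equality up to an operator of norm at most $C(\|Z\|+\|Z'\|+\|X\|_\TT)$. By \eqref{erel} and the commutation relations of Lemma~\ref{lsmooth},
\begin{equation}\label{emixed}
(1-L_\ba)(1-R_\bb)X\approx0,\qquad(1-L_\bb)(1-R_\ba)X\approx0.
\end{equation}

We first find $f\in\TT$, with $\|f\|_\TT\le C\|X\|_\TT$, such that $f$ and $f'=f-X$ satisfy
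\begin{equation}\label{eleft}
f\approx L_\ba f,\qquad f'\approx L_\bb f'.
\end{equation}
For any $f\in\TT$ consider the pair $\mathsf df=((1-L_\ba)f,(1-L_\bb)(f-X))$. Define affine maps by $\tilde R_\ba f=R_\ba f$ and $\tilde R_\bb f=X+R_\bb(f-X)$. Then
\begin{align*}
\mathsf d\tilde R_\ba f&=R_\ba\mathsf df-\big(0,(1-L_\bb)(1-R_\ba)X\big),\\
\mathsf d\tilde R_\bb f&=R_\bb\mathsf df+\big((1-L_\ba)(1-R_\bb)X,0\big).
\end{align*}
Take $f=(\tilde R_\ba\tilde R_\bb\tilde R_\ba\cdots)(0)$, with $m$ factors. By~\eqref{emixed} we have $\mathsf df\approx R\,\mathsf d0$, and $R\,\mathsf d0\approx0$ by Lemma~\ref{lsmooth}. This proves~\eqref{eleft}.

Next we claim that
\begin{equation}\label{eright}
f\approx R_\ba f,\qquad f'\approx R_\bb f'.
\end{equation}
Indeed, let $g$ be $(1-R_\ba)f$ or $(1-R_\bb)f'$. By \eqref{eleft} and~\eqref{emixed} we have $g\approx L_\ba g$ and $g\approx L_\bb g$. Hence $g\approx Lg$, and $Lg\approx0$ by Lemma~\ref{lsmooth}.

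Now write $L_\ba f=(1\otimes y)_\ba$ and $R_\bb f'=(y'\otimes1)_\bb$. By \eqref{eleft}, \eqref{eright} and the first relation in~\eqref{erel},
$$
(1\otimes(\kappa-y))_\ba\approx((\kappa-y')\otimes1)_\bb .
$$
Applying $L_\ba$ and using~\eqref{eE} we get $\kappa-y\approx\EE(\kappa-y')$. Substituting this back and using the second equality in~\eqref{eE} we get $\kappa-y'\approx\EE(\kappa-y')$. So $y\approx y'$, that is,
$$
f\approx(1\otimes y)_\ba,\qquad f'\approx(y\otimes1)_\bb .
$$
In the same way, if $L_\bb f'=(1\otimes z)_\bb$, the second relation in~\eqref{erel} gives $f'\approx(1\otimes z)_\bb$ and $f\approx(z\otimes1)_\ba$. Consequently, on $(\ell^2)^{\otimes m}$ we have
$$
z\otimes1\approx1\otimes y,\qquad y\otimes1\approx1\otimes z.
$$

Let $y_k$ and $z_k$ be the compressions of $y$ and $z$ to $(\ell^2)^{\otimes k}\otimes e_0\otimes\dots\otimes e_0$. Compressing the last two relations we obtain $z_k\approx1\otimes y_{k-1}$ and $y_k\approx1\otimes z_{k-1}$ for $1\le k\le m-1$. The scalars $y_0$ and $z_0$ are bounded by $C\|X\|_\TT$. Hence $y=y_{m-1}\approx0$, and $X=f-f'\approx0$.
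\ep

To pass from a bound on the derivative to analyticity we use the following form of the method of majorants. Note that the derivative $J$ need not be surjective.

\begin{lemma}\label{lmajor}
Let $c>1$, let $\XX$ be a complex Banach space, and let $\Phi$ be a holomorphic map from the ball $|s|+\|x\|<1/c$ in $\C\times\XX$ to a Banach space. Assume that $\|\Phi\|\le c$ and that the derivative $J$ of $\Phi$ in $x$ at the origin satisfies $\|Jx\|\ge\|x\|/c$. Let $x(s)\in\XX$ be defined for small real $s$, continuous at $0$, and such that $x(0)=0$ and $\Phi(s,x(s))=0$. Then near $0$ the function $x(s)$ is the sum of a power series, whose radius of convergence has a positive lower bound depending only on $c$.
\end{lemma}

\bp
Write the equation as $Jx=Q(s,x)$, where $Q$ and its derivative in $x$ vanish at the origin. It implies that $x(s)=O(s)$. If $x(s)=p(s)+O(s^n)$ for a polynomial $p$ with $p(0)=0$, then $Jx(s)=Q(s,p(s))+O(s^{n+1})$. As $J$ is an isomorphism onto a closed subspace, $x(s)$ is then a polynomial up to $O(s^{n+1})$. Thus $x(s)$ has an asymptotic expansion $\sum_{n\ge1}x_ns^n$, which solves the equation formally.

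By the Cauchy estimates and induction, the numbers $\|x_n\|$ are dominated by the Taylor coefficients of the solution of
$$
y=c_1s+\sum_{n\ge2}c_1^n(s+y)^n,\qquad y(0)=0,
$$
for some $c_1$ depending only on $c$. So the series converges, on a disc depending only on $c$, to a function $\tilde x(s)$ that solves the equation near $0$. Finally, $\|x(s)-\tilde x(s)\|=O(s)\|x(s)-\tilde x(s)\|$, whence $x=\tilde x$ near $0$.
\ep

\bp[Proof of Theorem~\ref{tbraid}]
Fix $q_0\in(0,r]$. Decompose every $M_k$ into irreducibles for $Y_{q_0}$ and choose standard bases in them. Let $Y^0_q$ be the representation of $SU_{q_1}(2)$ on $M$ given in these fixed bases by the matrices $t^l$, and put $U^0_q=\Sigma(\varrho\otimes\iota)(Y^0_q)$. Then $U^0_{q_0}=U_{q_0}$. By Proposition~\ref{prankone} the function $U^0_q$ is holomorphic in the unit disc, with bounds independent of $q_0$. It preserves degrees as a map $H_\ba\to H_\bb$. Indeed, if $\xi\in M$ has degree $\beta$, then $e_n\otimes\xi$ and $\xi\otimes e_n$ have degrees $n\alpha_1+s_1\beta$ and $\beta+n\alpha_1$, while $\varrho(t^l_{\mu\nu})$ raises $n$ by $\mu+\nu$.

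Put $\Theta_q=(\omega_1\otimes\iota)(U_q^{0*}U_q)$. The representations $Y_q$ and $Y^0_q$ agree on the torus, so by~\eqref{ehaar} the operator $\Theta_q$ is the Haar average of $Y_q^{0*}Y_q$. Hence it intertwines $Y_q$ with $Y^0_q$. This gives the first of the identities
\begin{equation}\label{etheta}
(\Theta_q\otimes1)U_q=U^0_q(1\otimes\Theta_q),\qquad
(\Theta'_q\otimes1)U_q^*=U'^{\,0}_q(1\otimes\Theta'_q),
\end{equation}
and the second is obtained by exchanging $\ba$ and $\bb$. The operators $\Theta_q$ and $\Theta'_q$ preserve degrees and are equal to $1$ at $q_0$. By Lemma~\ref{llinear} and dominated convergence, their blocks are differentiable at $q_0$, and the derivatives $\kappa$ and $\kappa'$ grow at most linearly.

Differentiating~\eqref{etheta} at $q_0$ we obtain~\eqref{erel}, with
$$
X=U_{q_0}^*\dot U_{q_0},\qquad Z=U_{q_0}^*\dot U^0_{q_0},\qquad Z'=\dot U'^{\,0}_{q_0}U_{q_0}.
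$$
Lemmas~\ref{llinear} and~\ref{lkey} now give $\|\dot U_{q_0}\|\le C$. As $q_0$ was arbitrary, $U_q$ is Lipschitz in norm on $(0,r]$. In particular, $\Theta_q$ and $\Theta'_q$ tend to $1$ in norm as $q\to q_0$.

\smallskip

From now on $\EE$, $\EE'$, the averaging maps and the subscripts $\ba$, $\bb$ refer to the point $q_0<r$. A self-intertwiner of $Y_{q_0}$ commutes with all the $Y^0_q$. Therefore, for $q$ near $q_0$, the identities~\eqref{etheta} remain true if we replace $\Theta_q$ and $\Theta'_q$ by
$$
1+x_q=\EE(\Theta_q)^{-1}\Theta_q,\qquad 1+x'_q=\EE'(\Theta'_q)^{-1}\Theta'_q .
$$
The pair $(x_q,x'_q)$ belongs to the Banach space $\XX$ of pairs of bounded degree preserving operators annihilated by $\EE$ and $\EE'$, and it tends to zero as $q\to q_0$. For complex $q$ and small $(x,x')\in\XX$ put
$$
\mathsf U=((1+x)^{-1}\otimes1)U^0_q(1\otimes(1+x)),\quad
\mathsf U'=((1+x')^{-1}\otimes1)U'^{\,0}_q(1\otimes(1+x')).
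$$
Let $P=\sum_{|\beta|<N}p_\beta$, with $N$ to be chosen, and define
$$
\Phi(q,x,x')=\big(\mathsf U'\mathsf U-1,\ \mathsf UP-U_qP\big).
$$
Here $U_qP$ is extended to complex $q$ by Lemma~\ref{llinear}. The map $\Phi$ is holomorphic and bounded near $(q_0,0,0)$, uniformly in $q_0$, and $\Phi(q,x_q,x'_q)=0$.

The derivative of $\Phi$ at $(q_0,0,0)$ in the direction $(\kappa,\kappa')\in\XX$ is $(-Z',U_{q_0}XP)$, where now $X$ and $Z'$ are defined by~\eqref{erel} with $Z=0$. Since $\|X\|_\TT\le\|XP\|+\|X\|/N$, Lemma~\ref{lkey} shows that
$$
\|X\|\le C(\|Z'\|+\|XP\|)
$$
for an $N$ depending only on $G$ and $r$. By~\eqref{eE} we have $(1\otimes\kappa)_\ba=L_\ba X$ and $(1\otimes\kappa')_\bb=-L_\bb(X+Z')$. So the derivative is bounded below, uniformly in $q_0$.

By Lemma~\ref{lmajor} and the majorant in its proof, $(x_q,x'_q)$, and hence $U_q$, is real-analytic at $q_0$, and the radius of convergence is bounded below independently of $q_0\in(0,r)$. For small $q_0$ the disc of convergence therefore contains $0$. Since $r<1$ was arbitrary, $U_q$ is analytic on $[0,1)$.
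\ep

\bigskip

\section{Analyticity of the multiplicative unitaries}\label{sproof}

We return to an arbitrary $G$.

\begin{lemma}\label{lroot}
For every $i$ the operators $(\iota\otimes\pi_i)(\VV_q)$, $(\pi_i\otimes\iota)(\WW_q)$ and $\partial_q(\tilde e_i^q)$ are analytic on $[0,1)$.
\end{lemma}

\bp
Changing the reduced word used to define $\Lambda_q$ amounts to applying the unitary $\xi(t)\mapsto U_q\xi(t)U_q^*$ of $\HH$, where $U_q$ is the normalized intertwiner. By Theorem~\ref{tbraid} we may therefore use any word we like.

For the first and the third operator take $\bi=(\bj,i)$. The last root defined by $\bi$ is the simple root $-w_0\alpha_i$, which has the same length as $\alpha_i$. So the last tensor factor of $D_q$ is the density that appears in (S3) for $SU_{q_i}(2)$. Let $\T\subset T$ be the maximal torus of $SU_{q_i}(2)$. Define an isometry
$$
I\colon\HH\to L^2(T\times\T;\HS(H_\bi))=L^2(T;\HS(H_\bj))\otimes L^2(SU_{q_i}(2))
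$$
by $(I\xi)(t,z)=(1\otimes v_t^*)\xi(s_i(t)z)(1\otimes v_t)$, where $v_t$ refers to the one-letter word $(i)$. It does not depend on $q$, and by~\eqref{etorus}
$$
(I\Lambda_q(a))(t,z)=(\pi_\bj*\pi_t*\pi_i*\pi_z)(a)D_q^{1/2}.
$$
The right hand side is obtained from $(\iota\otimes\sigma_i)\Delta_q(a)$ by applying a linear map to the first leg and the GNS-map of $SU_{q_i}(2)$ to the second. By coassociativity, $I$ intertwines $(\iota\otimes\sigma_i)(\VV_q)$ with a multiple of the right regular representation of $SU_{q_i}(2)$. So the claim follows from Corollary~\ref{crankone}.

For the second operator take $\bi=(i,\bj)$ and argue in the same way with $\pi_i*\pi_z*\pi_\bj*\pi_t$.
\ep

\bp[Proof of Theorem~\ref{tmain}]
Let $\bi=(i_1,\dots,i_n)$. The algebra $C(G_q)$ acts on $\HH$ by left multiplication by the functions $t\mapsto(\pi_\bi*\pi_t)(a)$. As $(\iota\otimes\Delta_q)(\VV_q)=(\VV_q)_{12}(\VV_q)_{13}$, on $\HH\otimes(\ell^2)^{\otimes n}$ we have
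$$
(\iota\otimes(\pi_\bi*\pi_t))(\VV_q)=(\iota\otimes\pi_{i_1})(\VV_q)_{01}\cdots(\iota\otimes\pi_{i_n})(\VV_q)_{0n}\,\partial_q(t)_0 .
$$
The last factor does not depend on $q$. The other factors do not depend on $t$, and they are analytic on $[0,1)$ by Lemma~\ref{lroot}. The argument for $\WW_q$ is the same.
\ep

\begin{corollary}\label{cflex}
For every $\eps>0$ there are continuum many pairwise monoidally inequivalent compact quantum groups whose multiplicative unitaries act on the same Hilbert space and lie within distance $\eps$ of each other.
\end{corollary}

\bp
Take $G_q$ with $G$ nontrivial and $q$ in a short interval. The least quantum dimension of a nontrivial irreducible representation is an invariant of monoidal equivalence, and it is strictly decreasing in $q\in(0,1)$.
\ep

No choice of identifications can extend these results to $q=1$.

\begin{proposition}\label{pone}
Let $G$ be nontrivial and $0<q<1$. Under any unitary identification of $L^2(G)$ with $L^2(G_q)$, the multiplicative unitary $\VV_1$ of $G$ satisfies $\|\VV_q-\VV_1\|\ge1/4$. If $\varphi\colon W^*(G_q)\to W^*(G)$ is a $*$-isomorphism and $\F$ is a unitary such that $(\varphi\otimes\varphi)\Dhat_q=\F\Dhat_1\varphi(\cdot)\F^*$, then $\|\F-1\|\ge1/2$.
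\end{proposition}

\bp
Suppose $x\in W^*(G_q)\bar\otimes W^*(G_q)$ satisfies $x\Dhat_q(\cdot)=\Dhat_q^{op}(\cdot)x$. Let $\zeta$ and $\zeta'$ be unit vectors in $V^q_\lambda\otimes\overline{V^q_\lambda}$ that are invariant for $\Dhat_q$ and $\Dhat_q^{op}$, respectively. Then $x\zeta\in\C\zeta'$. On the other hand $|(\zeta,\zeta')|=\dim V^q_\lambda/\dim_qV^q_\lambda$, which tends to zero along $\lambda=n\rho$. Hence $\|x-1\|\ge1$.

For the first claim take
$$
x=(\iota\otimes\iota\otimes h_q)\big(((\VV_q)_{23}(\VV_q)_{13})^*(\VV_q)_{13}(\VV_q)_{23}\big).
$$
Since $(\VV_1)_{13}$ and $(\VV_1)_{23}$ commute, $\|x-1\|\le4\|\VV_q-\VV_1\|$. For the second claim take $x=(\varphi\otimes\varphi)^{-1}(\F_{21}\F^*)$.
\ep

\bigskip

\section{Analytic family of twists}\label{stwist}

Let $\NN$ be the $\ell^\infty$-product of the algebras $B(\ell^2(B_\lambda))$. It contains the Kashiwara operators, and it contains $T$, acting according to the weights. These elements generate $\NN$ as a von Neumann algebra, because every $B_\lambda$ is connected and has a unique highest weight element. Each connected component of $B_\lambda\otimes B_\mu$ is isomorphic, in a unique way, to some $B_\nu$. Thus $\NN$ acts on $\ell^2(B_\lambda)\otimes\ell^2(B_\mu)$, and we get a coassociative normal $*$-homomorphism $\Dhat_0\colon\NN\to\NN\bar\otimes\NN$. Its counit $\hat\eps$ is the projection onto the block $\lambda=0$.

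\begin{theorem}\label{ttwist}
There exist $*$-isomorphisms $\varphi^q\colon W^*(G_q)\to\NN$, which map $B(V^q_\lambda)$ onto $B(\ell^2(B_\lambda))$ and are the identity on $T$, and unitaries $\F^q\in\NN\bar\otimes\NN$, $0<q<1$, such that
\begin{itemize}
\item[(i)] $(\varphi^q\otimes\varphi^q)\Dhat_q=\F^q\Dhat_0\varphi^q(\cdot){\F^q}^*$;
\item[(ii)] $(\hat\eps\otimes\iota)(\F^q)=(\iota\otimes\hat\eps)(\F^q)=1$;
\item[(iii)] the functions $q\mapsto\F^q$ and $q\mapsto\varphi^q(\tilde e_i^q)$ are analytic on $[0,1)$, with values $1$ and $\tilde e_i$ at $q=0$.
\end{itemize}
\end{theorem}

Both $\varphi^q$ and $\F^q$ will come from Kato's parallel transport \cite[Section~II.4.2]{Kat}.

\begin{lemma}\label{lkato}
Let $\EE_q$ be normal conditional expectations of a von Neumann algebra onto subalgebras $\NN_q$, analytic on $[0,1)$ in the completely bounded norm. Then there are invertible normal completely bounded maps $\tau_q$, analytic on $[0,1)$ together with their inverses, such that $\tau_0=\iota$, each $\tau_q$ restricts to a $*$-isomorphism $\NN_0\to\NN_q$, and $\tau_q$ fixes the elements that belong to all the algebras $\NN_q$.
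\end{lemma}

\bp
By continuity $\EE_0$ is also a normal conditional expectation, and $\NN_0$ denotes its range. Solve $\dot\tau_q=[\dot\EE_q,\EE_q]\tau_q$, $\tau_0=\iota$, in the Banach algebra of normal completely bounded maps. Then $\EE_q\tau_q=\tau_q\EE_0$. For $x\in\NN_0$ the path $x_q=\tau_q(x)$ is the unique differentiable path starting at $x$ such that $x_q\in\NN_q$ and $\EE_q(\dot x_q)=0$. As $\EE_q$ is a self-adjoint $\NN_q$-bimodule map, such paths are closed under products and adjoints.
\ep

\bp[Proof of Theorem~\ref{ttwist}]
The Haar state is the vector state defined by $\Lambda_q(1)=D_q^{1/2}\in\HH$, which is analytic on $[0,1)$. So by Theorem~\ref{tmain} we can apply Lemma~\ref{lkato} to the conditional expectations
$$
B(\HH)\to\partial_q(W^*(G_q)),\qquad x\mapsto(h_q\otimes\iota)(\WW_q^*(1\otimes x)\WW_q).
$$
We obtain $*$-isomorphisms $\varphi^q=\tau_q^{-1}\partial_q\colon W^*(G_q)\to\NN_0$. Their restrictions to $T$ do not depend on $q$. Since simple modules are distinguished by their characters, the block $\varphi^q(B(V^q_\lambda))$ does not depend on $q$ either. The unitaries $\tilde\VV_q=(\tau_q^{-1}\otimes\iota)(\VV_q)$ are analytic on $[0,1)$, and by Lemma~\ref{lroot} so are the elements $\varphi^q(\tilde e^q_i)$.

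Put $\delta_q=(\varphi^q\otimes\varphi^q)\Dhat_q(\varphi^q)^{-1}$ and fix $p\in(0,1)$. Consider the unitary representations
$$
X_q=(\delta_q\otimes\iota)(\tilde\VV_q)=(\tilde\VV_q)_{13}(\tilde\VV_q)_{23},\qquad
X'_q=(\delta_p\otimes\iota)(\tilde\VV_q)
$$
of $G_q$. They are analytic on $[0,1)$ and coincide for $q=p$. Averaging over $X_q\oplus X'_q$ with respect to $h_q$ defines an analytic family of conditional expectations of $\operatorname{Mat}_2(\NN_0\bar\otimes\NN_0)$ onto its subalgebras of self-intertwiners. Use Lemma~\ref{lkato} to transport the matrix unit $e_{12}$ from $p$ to $q$. As $e_{11}$ and $e_{22}$ are fixed, the result has the form $e_{12}\otimes u_q$, with $u_q$ unitary and analytic on $[0,1)$. It intertwines $X'_q$ with $X_q$, that is,
$$
\delta_q=u_q\delta_p(\cdot)u_q^*.
$$
The representations $X_q$ and $X'_q$ coincide on the blocks where one of the two factors is trivial, so on these blocks $u_q=1$. Put $\F^q=u_qu_0^*$ and $\delta_0=u_0\delta_p(\cdot)u_0^*$.

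It remains to identify $(\NN_0,\delta_0)$ with $(\NN,\Dhat_0)$. For every $\lambda$ and small $q$, the basis from Lemma~\ref{lbases} turns $\varphi^q$ into an isomorphism of $B(\ell^2(B_\lambda))$ onto the corresponding block of $\NN_0$. Choose a sequence $q^{(n)}\to0$ along which these isomorphisms converge for all $\lambda$, and use the limits to identify $\NN_0$ with $\NN$. By Lemma~\ref{lbases}, along this sequence we have, in every block,
$$
\varphi^q(\tilde e^q_i)\to\tilde e_i,\qquad
\delta_q(\varphi^q(\tilde e^q_i))=(\varphi^q\otimes\varphi^q)\Dhat_q(\tilde e^q_i)\to\Dhat_0(\tilde e_i).
$$
Hence the value of $\varphi^q(\tilde e^q_i)$ at $q=0$ is $\tilde e_i$, and $\delta_0(\tilde e_i)=\Dhat_0(\tilde e_i)$. Also $\delta_0(t)=t\otimes t=\Dhat_0(t)$ for $t\in T$. Since both homomorphisms are normal, $\delta_0=\Dhat_0$.
\ep

Restricting $\F^q$ to one block gives a statement about finite matrices.

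\begin{corollary}
There are orthonormal weight bases of the modules $V^q_\lambda$, indexed by the crystals $B_\lambda$, and unitary intertwiners
$$
\Gamma^q_{\lambda\mu}\colon\bigoplus_\nu(V^q_\nu)^{\oplus m^\nu_{\lambda\mu}}\to V^q_\lambda\otimes V^q_\mu,\qquad 0<q<1,
$$
with the following property. Let $\Gamma^0_{\lambda\mu}$ be the permutation matrix of the decomposition of $B_\lambda\otimes B_\mu$ into connected components. For every $r<1$ the matrices $\Gamma^q_{\lambda\mu}$ extend to a uniformly bounded family of holomorphic functions on a neighbourhood of $[0,r]$ that does not depend on $\lambda$ and $\mu$. In particular, there is a constant $C$, depending only on $G$ and $r$, such that
$$
\|\Gamma^q_{\lambda\mu}-\Gamma^p_{\lambda\mu}\|\le C|q-p|\quad\text{for all}\ \ \lambda,\mu\ \ \text{and all}\ \ p,q\in[0,r].
$$
\end{corollary}

\bp
Choose unitaries $V^q_\lambda\to\ell^2(B_\lambda)$ implementing $\varphi^q$, and let $\Gamma^q_{\lambda\mu}$ be the product of the $(\lambda,\mu)$-block of $\F^q$ with $\Gamma^0_{\lambda\mu}$.
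\ep

\bigskip

\end{document}
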